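# Proof of Quantum Stripe and Loop-Current Order for p-Orbital Bosons on a Triangular Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in the $p$ orbitals of a triangular lattice are expected to form stripes that carry loop currents. Experiment has detected the broken rotational symmetry, while the case for broken time reversal rests on mean-field theory. Here we prove that both symmetries are broken in the quantum two-orbital Bose-Hubbard model at large, fixed filling. We first show, without any ansatz, that six stripe states are the only mean-field minima. This holds in an explicit range containing the experimental couplings, and also at strong coupling. We then prove that stripe, nematic and loop-current correlations persist at all distances, uniformly in the system size, from zero temperature up to a temperature proportional to the filling. Six phases coexist, and the transition under a uniaxial imbalance remains first order at positive temperature.

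---

Correlated materials often break several symmetries at once [1]. Loop currents are among the hardest of these orders to establish, because they depend on relative phases and compete with nearby states. Orbital optical lattices pose the same problem in a setting where the Hamiltonian is known.

For $p$-orbital bosons on the triangular lattice, Wu, Liu, Moore and Das Sarma predicted stripes of angular momentum with staggered currents [2]. Chen and Xie supported the prediction with Gutzwiller and Bogoliubov calculations [3]. Wang *et al.* then observed condensation at two of the three $M$ points [4]. They inferred the relative phase, and hence the currents, from a mean-field energy restricted to those points. These works do not rigorously exclude other condensates, or show that order survives fluctuations on an infinite lattice. On the square lattice, thermal chiral order has been studied by Monte Carlo methods [5].

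Here we settle both questions at large filling. The rigorous methods known to us do not directly apply. Quantum Pirogov-Sinai theory [6] perturbs gapped classical models, whereas the stripe has a soft phase mode. The semiclassical method of Ref. [7] needs reflection positivity. The quantum Peierls argument of Ref. [8] allows gapless spectra, but it removes a domain wall by applying a symmetry to its interior. Stripes of different orientation are related only by rotations and reflections, which do not preserve the region occupied by a domain.

We use the tight-binding model of Ref. [4] on an $L\times L$ torus with $L$ even:

$$
H=\sum_{\langle RR'\rangle}\big(p_R^\dagger\, t_e\, p_{R'}+\text{h.c.}\big)+\frac U6\sum_R :\!W(p_R)\!:-\,\mu N. \tag{1}
$$

Here $p=(p_x,p_y)$, $e$ is the unit bond vector, and $t_e=t_1+t_2(2ee^{T}-1)$. We set $t_2=\hbar=k_B=1$. For $z\in\mathbb C^2$, the density, nematic vector and angular momentum are

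$$
n=|z|^2,\qquad Q=(|z_x|^2-|z_y|^2,\;2\,\mathrm{Re}\,z_x^*z_y),\qquad m=2\,\mathrm{Im}\,z_x^*z_y .
$$

They satisfy $|Q|^2=n^2-m^2=|z\cdot z|^2$, where the dot involves no conjugation. The interaction is $W=2n^2+|Q|^2$. The bond current is $J=2\,\mathrm{Im}\,z_R^\dagger t_ez_{R'}$.

Write $U=g/\rho$, and let $q\in(0,\frac12)$ be the unique solution of

$$
q=\frac{2-\Delta}{\Omega},\qquad \Delta=\frac{gq}3,\qquad \Omega=\sqrt{12+(2-\Delta)^2}.
$$

We take $\mu=\mu_0-2t_1-4-8U/3$ with $\mu_0=4-\Omega+2g/3$. The filling will then be asymptotic to $\rho$.

Let $\chi_j(R)=e^{iM_j\cdot R}=\pm1$. Choose unit vectors $u_j\parallel M_j$ with $\sum_ju_j=0$, and put $v_j=Q(u_j)$. The two stripes that leave $M_3$ empty are

$$
\psi(R)=\frac{\chi_1(R)\tilde u_1\pm i\chi_2(R)\tilde u_2}{\sqrt2},\qquad Q(\tilde u_j)=\tilde v_j\equiv\frac{4v_j+\Delta v_3}{\Omega}, \tag{2}
$$

with real unit vectors $\tilde u_j$. They have $n=1$, $Q=-qv_3$ and $m=\pm\sqrt{1-q^2}\,\chi_3$. Two of the three bond directions carry a current of magnitude $1-2t_1q$. Permuting the indices gives six states $\psi^a$, those of Refs. [2,4].

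We consider two regimes:

- **(I)** $\frac14\le t_1\le1$ and $0<g\le1$.
- **(II)** $1-1/g_*\le t_1\le1$ and $g\ge g_*$, for a sufficiently large constant $g_*$.

The values quoted in Ref. [4] are $t_1=0.069E_R$, $t_2=0.089E_R$ and $NU_1=0.043E_R$. In the tight-binding model $NU_1=g$. These give $t_1\approx0.78$ and $g\approx0.48$ in our units, inside regime (I).

We first determine the mean-field ground states. Let $\mathcal E(z)$ be the large-$\rho$ limit of $H/\rho$ at $p=\sqrt\rho\,z$, shifted to vanish on the stripes. The *hexagon* of $R$ consists of $R$ and its six neighbors.

**Theorem 1.** *In both regimes, $\mathcal E=\sum_Rh_R$, where $h_R\ge0$ depends only on the hexagon of $R$. Moreover, $h_R=0$ exactly when $z=e^{i\vartheta}\psi^a$ on that hexagon for some $a$ and $\vartheta$. In particular, the six stripes are the only global minimizers, up to a phase.*

We next turn to the Gibbs state of Eq. (1), with $T=0$ understood as a limit at fixed $L$. Let $O$ and $O'$ be any of $n$, $m$, $J$ or the components of $Q$. A hat denotes the normal-ordered operator with $z=p/\sqrt\rho$.

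**Theorem 2.** *Fix $(t_1,g)$ in either regime and $\varepsilon>0$. There are $s_0>0$ and $L_0$ such that, for all $\rho\ge1/s_0$, $0\le T\le s_0\rho$, even $L\ge L_0$, and all $R,R'$,*

$$
\Big|\langle\hat O_R\hat O'_{R'}\rangle-\frac16\sum_{a=1}^6O_R(\psi^a)\,O'_{R'}(\psi^a)\Big|\le\varepsilon. \tag{3}
$$

*There are also six states of period two with $|\langle\hat O_R\rangle_a-O_R(\psi^a)|\le\varepsilon$. Their total grand potentials exceed the equilibrium value by an amount bounded independently of $L$.*

The filling stays fixed as $L\to\infty$, so six equilibrium phases coexist. Up to the error $\varepsilon$, at every distance,

$$
\langle\hat Q_R\cdot\hat Q_{R'}\rangle\simeq q^2,\qquad
\langle\hat m_R\hat m_{R'}\rangle\simeq\frac{1-q^2}3\sum_j\chi_j(R-R').
$$

For bonds that differ by twice a lattice vector,

$$
\langle\hat J\hat J'\rangle\simeq\tfrac23(1-2t_1q)^2>0 .
$$

Thus rotation, translation and time-reversal symmetry are all broken.

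To model the energy imbalance of Ref. [4], add $\zeta\rho\sum_Rv_1\cdot\hat Q_R$ to $H$. This splits $M_1$ from $M_2$ and $M_3$. Let $f(\zeta)$ be the limiting grand potential per site, divided by $\rho$. Using the six phases as trial states gives

$$
f(\zeta)\le f(0)+\min(-q\zeta,\;q\zeta/2)+\varepsilon|\zeta|.
$$

Since $f$ is concave, its slope jumps by at least $3q/2-2\varepsilon$ at $\zeta=0$. Temperature alone therefore does not round this transition in the range of Theorem 2.

The main step of the proof shows that a domain of any shape has the same free energy in all six phases, up to a small multiple of its perimeter. We derive this from a weak form of long-range order and use it to obtain a stronger form. Continuity in $\rho$ and $T$ then removes the assumption.

To conclude, the intertwined order proposed in Ref. [2] and probed in Ref. [4] is a property of the full quantum model at large filling. Couplings between the two regimes remain open. We have not evaluated $s_0$, so we do not claim to reach the experimental filling of about ten atoms per cell. The model also omits the trap and decay to the lowest band.

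---

# Supplemental Material

## Hexagon energy

We use a cluster bound in the spirit of Ref. [9]. In this section and the next, $\langle\cdot\rangle$ is the hexagon average with weight $\frac14$ at the center and $\frac18$ at each outer site. Put $\bar n=\langle n\rangle$ and

$$
K=\frac14\sum_{12\text{ bonds}}2\,\mathrm{Re}\,z_R^\dagger t_ez_{R'}+(2t_1+4)\bar n,\qquad
h=K-\mu_0\bar n+\frac g6\big(\langle W\rangle+2+q^2\big).
$$

Every bond lies in four hexagons, and the weights of every site sum to one. Hence $\sum_Rh_R=\mathcal E$; Eq. (S3) below confirms the constant. The function $W$ is convex, being eight times the angular average of $|z\cdot e|^4$.

We now prove Theorem 1 in regime (I). There $\Delta\le g/6$, $\Omega\ge4-\Delta/2>3.9$ and $\mu_0\le3g/4$.

### Odd modes

Split $z$ into parts that are even and odd under exchange of opposite sites. The form $K$ does not mix them.

The odd part lives on the outer ring, where its radial and tangential components have period three. At ring momentum $k=0,\pm2\pi/3$, the matrix of $K$ relative to $\langle n\rangle$ is

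$$
2t_1+4+2\begin{pmatrix}(t_1-2)\cos k&-i\sqrt3\,t_1\sin k\\ i\sqrt3\,t_1\sin k&(t_1+2)\cos k\end{pmatrix}.
$$

The lowest eigenvalue is $\min\{4t_1,\;4+t_1-\sqrt{4+9t_1^2}\}\ge1>\mu_0$. By convexity, deleting the odd part cannot increase $\langle W\rangle$. Every minimizer is therefore even.

An even function has the form $z=c_0+\sum_{j=1}^3\chi_jc_j$. Writing $n_j=n(c_j)$, and likewise $Q_j$ and $m_j$, we find

$$
K=(8t_1+4)n_0+4\sum_{j=1}^3(n_j-v_j\cdot Q_j)\ge0 .
$$

Stationarity under rescaling of $z$ gives $\mu_0\bar n=K+\frac g3\langle W\rangle\ge\frac{2g}3\bar n^2$. So a minimizer has $\bar n\le9/8$.

### Uniform mode

Write $c_j=\sqrt{n_j}\,\hat c_j$, with $\hat c_j=u_j$ if $n_j=0$. Let $\epsilon_j$ be the length of the component of $\hat c_j$ perpendicular to $u_j$. Set $x=\epsilon_1+\epsilon_2+\epsilon_3$ and $P=n_1n_2n_3$.

The term of $\langle W\rangle$ linear in $c_0$ is $8\,\mathrm{Re}\,c_0^\dagger\Xi$, where

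$$
\Xi=\mathcal T(c_1^*,c_2,c_3)+\mathcal T(c_1,c_2^*,c_3)+\mathcal T(c_1,c_2,c_3^*),
$$

$$
\mathcal T(a,b,c)=(a\cdot b)c+(b\cdot c)a+(c\cdot a)b .
$$

The form $\mathcal T$ has norm at most 3, and $\mathcal T(u_1,u_2,u_3)=0$. Projecting its arguments onto the $u_j$ one at a time gives $|\Xi|\le9x\sqrt P$. Convexity and $8t_1+4-\mu_0\ge21/4$ now yield

$$
h\ge h|_{c_0=0}+\tfrac{21}4n_0-\tfrac{4g}3|\Xi|\sqrt{n_0}\;\ge\; h|_{c_0=0}-7g^2x^2P. \tag{S1}
$$

### Three M points

Let $c_0=0$, so that now $\bar n=n_1+n_2+n_3$. We may assume $\bar n>0$, since $h(0)>0$. Then $\langle n^2\rangle\ge\bar n^2$ and

$$
\langle|Q|^2\rangle=\Big|\sum_jc_j\cdot c_j\Big|^2+4\sum_{k<l}n_kn_l\beta_{kl}^2,\qquad \beta_{kl}=|\hat c_k\cdot\hat c_l| .
$$

Put $\beta=\min\beta_{kl}$. We construct a random two-mode state with the same directions $\hat c_j$, the same total $\bar n$, and mean populations $n_j$. Its two nematic vectors $Q,Q'$ will satisfy

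$$
\langle|Q|^2\rangle\ge\mathbb E|Q+Q'|^2+4\beta^2P/\bar n. \tag{S2}
$$

We use the identity, valid for any two vectors $c,c'$,

$$
|Q+Q'|^2=4|c\cdot c'|^2+(n-n')^2-(m-m')^2 .
$$

Let $n_1$ be the largest population.

*Case $n_1\le n_2+n_3$.* Choose the pair $(k,l)$ with probability $\pi_{kl}=1-2n_j/\bar n$, where $j$ is the third index. Give both modes population $\bar n/2$. Then $\mathbb E|Q+Q'|^2\le\bar n^2\sum\pi_{kl}\beta_{kl}^2$. Moreover,

$$
4n_kn_l-\bar n^2\pi_{kl}=\bar n^2\pi_{jk}\pi_{jl}\ge0.
$$

These three differences sum to at least $\bar n^2\prod(1-\pi_{kl})=8P/\bar n$, which proves (S2).

*Case $n_1>n'\equiv n_2+n_3$.* Keep $c_1$ and pair it with $\sqrt{n'}\,\hat c_k$ with probability $n_k/n'$, for $k=2,3$. If $n'=0$, pair it with zero. By Jensen's inequality,

$$
\mathbb E|Q+Q'|^2\le4n_1n_2\beta_{12}^2+4n_1n_3\beta_{13}^2+Z,\qquad Z=(n_1-n')^2-(m_1-m_2-m_3)^2 .
$$

The vector $(n_j,m_j)$ has Minkowski length $|c_j\cdot c_j|$. If $Z>0$, the reverse triangle inequality gives $|c_1\cdot c_1|\ge|c_2\cdot c_2|+|c_3\cdot c_3|+\sqrt Z$. Hence $Z\le|\sum_jc_j\cdot c_j|^2$ in all cases. The unused term $4n_2n_3\beta_{23}^2$ proves (S2).

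For two modes, say 1 and 2, direct expansion gives

$$
\begin{aligned}
&4\sum_{j=1}^2(n_j-v_j\cdot Q_j)-\mu_0\bar n+\frac g6\big(2\bar n^2+|Q_1+Q_2|^2+2+q^2\big)\\
&\quad=\Omega\sum_{j=1}^2(n_j-\tilde v_j\cdot Q_j)+\frac g6\big(2(\bar n-1)^2+|Q_1+Q_2+qv_3|^2\big)\ge0 .
\end{aligned}\tag{S3}
$$

Equations (S2) and (S3) already show that $h|_{c_0=0}\ge0$ for every $g>0$.

### Minimizers

The sine of the angle between complex rays is a metric. In this metric, $\tilde u_j$ lies within $g/50$ of $u_j$, because the sine of twice their angle is $\sqrt3\Delta/2\Omega$. The triangle inequality therefore gives

$$
n_j-\tilde v_j\cdot Q_j\ge2n_j(\epsilon_j-g/50)_+^2,\qquad \beta\ge(\tfrac12-x)_+ .
$$

Suppose $P>0$. Cauchy-Schwarz and $\sum_j1/n_j\le\bar n^2/3P$ bound the mean of (S3) below by $6\Omega P(x-0.06g)_+^2/\bar n^2$. Combining this with (S1), (S2), $\bar n\le9/8$ and $g\le1$, we obtain

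$$
h\ge gP\Big[\tfrac12(\tfrac12-x)_+^2-7x^2+18(x-0.06)_+^2\Big].
$$

The bracket is positive for $x\le0.06$ and for $x\ge\frac12$ by inspection. In between it equals $11.5x^2-2.66x+0.1898$, which has negative discriminant. Since the stripes have $h=0$, a minimizer must have $P=0$.

Say $c_3=0$. Then $\Xi=0$, and (S1) forces $c_0=0$. Now use $\langle|Q|^2\rangle\ge|Q_1+Q_2|^2$ and (S3). Equality requires $c_j\parallel\tilde u_j$, $n_1=n_2=\frac12$, and uniform density. Since $|\tilde u_1\cdot\tilde u_2|=q\ne0$, uniform density fixes the relative phase to $\pm\pi/2$. This proves Theorem 1 in regime (I). ∎

## Strong coupling

Up to a constant,

$$
h=K-(4-\Omega)\bar n+\tfrac g6\big\langle2(n-1)^2+|z\cdot z|^2\big\rangle .
$$

As $g\to\infty$ and $t_1\to1$, minimizers converge to minimizers of $K$ on the tori $z_R=e^{i\vartheta_R}(1,im_R)/\sqrt2$, with $m_R=\pm1$. On these tori,

$$
K=\tfrac12\sum_{12\text{ bonds}}(1-\cos\theta),
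$$

where $\theta\in[-\pi,\pi]$ is the phase difference between facing orbital lobes. The circulation of $\theta$ around triangle $k$ is $\pi f_k/3$. With a suitable orientation, $f_k\equiv\sum m_R\pmod 6$, summed over its corners.

A stripe has eight angles $\pm\pi/6$ and four zero angles, so $2K=8-4\sqrt3<1-\cos1.65$. Since $(1-\cos\theta)/\theta^2$ decreases on $(0,\pi]$, any minimizer satisfies

$$
\sum\theta^2<1.65^2<2.5\,(\pi/3)^2 .
$$

This excludes $|f_k|\ge3$, so every $f_k=\pm1$.

Least squares gives $\sum\theta^2\ge(\pi/3)^2f^TGf$. Here $G$ is the circulant matrix with first row $(18,7,3,2,3,7)/40$, the inverse of the one with first row $(3,-1,0,0,0,-1)$.

Take $m=+1$ at the center. Two negative triangles cannot be separated by exactly one positive triangle. The remaining patterns are:

| Negative triangles | none or all | run of 1 | run of 2 or 4 | run of 3 | opposite pair |
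|---|---|---|---|---|---|
| $f^TGf$ | 6 | 3.8 | 3 | 2.8 | 2 |

Only the opposite pair survives, and it forces the stripe pattern of $m_R$.

Let $\theta^0$ denote the stripe angles. Then $\theta-\theta^0$ is a gradient, so $\sum\sin\theta^0\,(\theta-\theta^0)=0$ by current conservation. On $|\theta|\le1.65$, the function $1-\cos\theta$ lies strictly above its tangents at $0$ and $\pm\pi/6$, with positive curvature at the contact points. The six stripes are therefore the only minima, and they are nondegenerate modulo the global phase.

The term proportional to $g$ has positive Hessian normal to the tori. For large $g_*$, the implicit function theorem thus gives exactly one critical circle of $h$ near each limiting stripe.

The state (2) converges to that stripe and is always critical. Indeed, its odd derivatives vanish by parity, its $c_0$ derivative vanishes because $\Xi=0$, and it minimizes $h|_{c_0=0}$. This proves Theorem 1 in regime (II). ∎

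## Coherent states

From now on, $C$ denotes constants depending only on $(t_1,g)$. We write $h(X)=\sum_{R\in X}h_R$. We repeatedly use $|z_{R'}|^4\le C(1+h_R)$ for $R'$ in the hexagon of $R$. Assume $T>0$, and put

$$
\tau=T/\rho,\qquad s=\max(\tau,1/\rho),\qquad \eta=s\log(1/s).
$$

Let $|z\rangle$ be the coherent state with $p=\sqrt\rho\,z$. Let $\mathrm{Op}(F)=\int F(z)|z\rangle\langle z|\,d\nu$, with $d\nu=(\rho/\pi)^2d^4z$ per site. Since $\sum_\alpha\partial_\alpha\bar\partial_\alpha W=16n$, our choice of $\mu$ gives exactly

$$
H/\rho=\mathsf H+\text{const},\qquad \mathsf H=\mathrm{Op}(\mathcal E).
$$

*Measuring* a set of sites means applying the measurement $|z\rangle\langle z|\,d\nu$ there. We write $\mathbb E_\sigma$ for the resulting expectation in a state $\sigma$. The symbols $\mathbb P$ and $\mathbb E$ without a subscript refer to the Gibbs state $\omega$.

Given a set $\Lambda$ and classical values $z$ outside it, quantize only the variables in $\Lambda$. Define

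$$
\mathcal F(\sigma)=\mathbb E_\sigma\mathcal E-\tau S(\sigma)+2\tau|\Lambda|\log(\rho s),\qquad F(\Lambda|z)=\min_\sigma\mathcal F(\sigma).
$$

Let $\Phi(\Lambda|z)$ be the same minimum with only the hexagons meeting $\Lambda$ retained. For the whole torus, write $F_0=fL^2$.

The following is a partial form of the Berezin-Lieb inequalities [10].

**Lemma 1.** *Let $I\subset\Lambda$ and $\mathrm{err}(w)=C\eta\sum_{R\in I}(1+|w_R|^2)$. For every configuration $w$ on $I$,*

$$
F(\Lambda|z)\le F(\Lambda\setminus I\,|\,z,w)+\mathrm{err}(w). \tag{S4}
$$

*If $w$ is obtained by measuring $I$ in a state $\sigma$ on $\Lambda$, then*

$$
\mathbb E_\sigma\big[F(\Lambda\setminus I\,|\,z,w)-\mathrm{err}(w)\big]\le\mathcal F(\sigma). \tag{S5}
$$

*Proof.* For (S4), place on $I$ a thermal state with $\rho s$ quanta per mode, displaced to $w$. Its entropy is at least $\log(\rho s)$ per mode. Its measurement outcome is Gaussian with mean $w$ and variance at most $2s$. The mean hopping is unchanged, and each on-site term changes by at most $Cs(1+|w_R|^2)$.

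For (S5), let $\sigma_w$ be the conditional state after the measurement. The mean energy is preserved exactly. Jensen's trace inequality for $-t\log t$ gives $S(\sigma)\le S_\nu(w)+\mathbb E_\sigma S(\sigma_w)$, where $S_\nu$ is the differential entropy relative to $d\nu$. Comparison with a Gaussian gives

$$
\tau S_\nu(w)\le s\,\mathbb E_\sigma\sum_{R\in I}|w_R|^2+2\tau|I|\log(\rho\tau/s).
$$

Since $\tau\le s$, (S5) follows. ∎

The proof of (S5) is unchanged if some $h_R$ are reduced or omitted, provided the remaining quantum sites stay confined. Taking $I$ to be the whole torus in Lemma 1 gives

$$
|f|\le C\eta,\qquad \mathbb E\,h_R\le C\eta. \tag{S6}
$$

## Domain structure

Let $e^{i\vartheta_R}\psi^{a_R}$ be the stripe closest to $z$ on the hexagon of $R$. We call $a_R$ the *label* of $R$. Ties have measure zero.

By Theorem 1 and compactness, the distance to this stripe is below any given $\theta>0$ once $h_R<\gamma(\theta)$, for some $\gamma(\theta)>0$. Neighboring hexagons share one site of each of the four sublattices. Hence there is $\gamma_0>0$ such that, for neighboring sites,

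$$
a_R\ne a_{R'}\quad\Longrightarrow\quad h_R+h_{R'}\ge\gamma_0. \tag{S7}
$$

We choose parameters in this order: $\kappa$ small, $\ell\ge\kappa^{-2}$ large, $\lambda$ large, and finally $s$ small. In particular, $\eta\ell^2\le1$ and $\tau\lambda\le1$. None of these choices depends on $L$, which we take larger than $1000\ell$.

In lattice coordinates, cut each axis into an even number of intervals of length between $\ell$ and $2\ell$. Join the resulting rectangles in horizontal pairs, staggered from row to row, to form *bricks*. Each brick touches six others. Bricks that do not touch are more than $\ell$ apart.

For a union $\Lambda$ of bricks, $\partial\Lambda$ is the set of outside bricks touching it. We count sites in $|\Lambda|$, and bricks in $|\partial\Lambda|$, $|\Gamma|$ and $|B|$.

Call a brick $b$ *good* if $h(b)\le\kappa\ell$, and *bad* otherwise. By (S7), a good brick has at most $C\kappa\ell$ bonds with unequal labels. The planar isoperimetric inequality then shows that one label covers all but $C\kappa^2\ell^2$ of its sites. The same argument applies to two touching good bricks, so they have the same majority label.

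We also use unicoherence: if two closed connected sets cover the plane, their intersection is connected. Thus, in the plane, $\partial\Lambda$ is connected whenever $\Lambda$ and its complement are.

## Free energy of a domain

Let $\Lambda$ be a union of bricks, and let $d(R)$ be the graph distance to it. Define

$$
Y=\{R:d(R)\le\ell/4\},\qquad D^a(\Lambda)=F(Y|\psi^a).
$$

Let $N_b^a$ be the number of sites of $b$ whose label is not $a$.

The next lemma shows that fixing the condensate phase along a boundary is cheap. Its averaging step resembles the projection method of Ref. [11].

**Lemma 2.** *For every configuration $z$ and every $a$,*

$$
D^a(\Lambda)\le\Phi(\Lambda|z)+\sum_{2\le d(R)\le\ell/4}h_R+C\sum_{b\in\partial\Lambda}\Big[\kappa^2\ell+\kappa^2h(b)+\frac{N_b^a}{\ell}\Big].
$$

*Proof.* Put $k=\lceil\kappa^{-2}\rceil$. Choose an integer $r\in[5,\ell/5]$ and an angle $\alpha\in[0,2\pi)$ uniformly at random. Represent every $\vartheta_R$ in $[\alpha-2\pi,\alpha)$, and set

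$$
z'_R=\begin{cases}e^{-i\vartheta_R(d(R)-r)_+/k}\,z_R,&d(R)\le r+k,\\ \psi^a(R),&d(R)>r+k.\end{cases}
$$

Hexagons with $d(R)<r$ are unchanged. Those with $d(R)\ge r+k+2$ now have zero energy. Consider a hexagon in the strip between.

Suppose that $h_{R'}(z)\ge\gamma(k^{-2})$ at one of its seven sites. Then $h_R(z')\le C(1+h_R(z))\le C_k\sum_{R'}h_{R'}(z)$, with the sum over those sites.

Otherwise its seven phases agree within $Ck^{-2}$ modulo $2\pi$. Their representatives also agree to this accuracy, except with probability $Ck^{-2}$. When they agree, $z'$ is within $C/k$ of a stripe, unless $d(R)\ge r+k$ and $a_R\ne a$. Being within $C/k$ of a minimum costs at most $Ck^{-2}$. Each exception costs at most $C$.

A given site lies in the strip with probability at most $Ck/\ell$. It lies in the last two layers with probability at most $C/\ell$. The mean strip energy is therefore at most

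$$
\sum_{b\in\partial\Lambda}\big[C\ell/k+C_k\,h(b)/\ell+CN_b^a/\ell\big].
$$

Take $\ell\ge C_k\kappa^{-2}$, and pick $(r,\alpha)$ with strip energy no larger than the mean. Applying (S4) with $I=Y\setminus\Lambda$ and $w=z'$ completes the proof. ∎

For the next three lemmas we make a provisional assumption, which the last section removes:

$$
\delta\equiv L^{-2}\sum_R\mathbb P(a_R\ne a_0)\le\kappa^2. \tag{S8}
$$

Let $I_0$ be the hexagon at the origin. Measure it in $\omega$, and let $\omega^a$ be the state outside $I_0$ conditioned on $a_0=a$. Put $\sigma^a=\omega_{I_0}\otimes\omega^a$.

Rotations and time reversal permute the six labels transitively, so each has probability $\frac16$. Subadditivity and the bound on the entropy of a mixture give $S(\omega)\le S(\sigma^a)+\log6$. By symmetry, the hexagons disjoint from $I_0$ have the same total energy in $\sigma^a$ as in $\omega$. The others contribute at most $C$, by (S6). Hence

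$$
\mathcal F(\sigma^a)\le F_0+C,\qquad \mathbb E_{\sigma^a}\mathcal E\le C\eta L^2+C. \tag{S9}
$$

In $\sigma^a$, the mean fraction of labels different from $a$ is at most $\delta+C/L^2$.

**Lemma 3.** *Under (S8), for every union of bricks $\Lambda$ and every $a$,*

$$
\big|D^a(\Lambda)-f|\Lambda|\big|\le C\kappa^2\ell\,|\partial\Lambda|.
$$

*Proof.* We may assume $\partial\Lambda\ne\emptyset$. A translation sends $\psi^a$ to $\pm\psi^a$ or to $\pm(\psi^a)^*$. So $D^a$ is unchanged when $\Lambda$ is translated along with the bricks.

Order the sites of the torus. Strong subadditivity [12] gives $S(\sigma_Y)\ge\sum_{R\in Y}S(R\,|\,\text{all earlier sites})$. Averaging over translations $t$ yields Shearer's bound,

$$
L^{-2}\sum_tS(\sigma^a_{Y+t})\ge\frac{|Y|}{L^2}\,S(\sigma^a).
$$

Apply (S5) to $\sigma^a_{Y+t}$, retaining only the hexagons that meet $\Lambda+t$. Using $h_R\ge0$, (S6) and (S9), we obtain

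$$
L^{-2}\sum_t\mathbb E_{\sigma^a}\Phi(\Lambda+t\,|\,z)\le\frac{|Y|}{L^2}\mathcal F(\sigma^a)+C|\partial\Lambda|\le f|\Lambda|+C|\partial\Lambda|.
$$

The same averages of $h(b)$ and $N_b^a$ are at most $C$ and $C\kappa^2\ell^2$, respectively. Lemma 2 now gives the upper bound.

For the lower bound, let $\Lambda'$ consist of the bricks outside $\Lambda\cup\partial\Lambda$. No hexagon meets the $\ell/4$-neighborhoods of both $\Lambda$ and $\Lambda'$. Thus (S4), with $w=\psi^a$, gives

$$
fL^2\le D^a(\Lambda)+D^a(\Lambda')+C|\partial\Lambda|.
$$

Insert the upper bound for $\Lambda'$ and use $\partial\Lambda'\subset\partial\Lambda$. ∎

## Domain walls

Let $\Gamma$ be a nonempty connected set of bricks. Let $X$ be the set of sites within distance one of it.

**Lemma 4.** *Under (S8), every finite-energy state $\sigma$ satisfies*

$$
\mathcal F(\sigma)-F_0\ge\tfrac12\mathbb E_\sigma h(X)-C\kappa^2\ell\,|\Gamma|.
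$$

*Proof.* Let $F_\Gamma$ be the minimal free energy for $\mathcal E-\frac12h(X)$. To *examine* a brick means to make classical all sites of the hexagons centered in it. Each time, we apply (S5) to the current minimizing state and choose values for which the bracket is no larger than its mean.

Start with $B=\Gamma$. Examine the bricks of $B\cup\partial B$, add the bad ones to $B$, and repeat. When $|B|$ first exceeds $L/100\ell$, also add a horizontal and a vertical ring of bricks through $\Gamma$, and continue.

At the end, $B$ is connected and all bricks of $\partial B$ are good. If $B$ contains $n_{\rm bad}$ bad bricks, then $|B|\le C(|\Gamma|+n_{\rm bad})$.

Let $\Lambda_i$ be the components of the complement of $B\cup\partial B$. Each $\partial\Lambda_i$ is connected:

- If no rings were added, $B\cup\partial B$ lies in a disc, and unicoherence applies directly.
- Otherwise its lift to the plane is connected and has bounded complementary components. Unicoherence applies to these.

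Hence $\partial\Lambda_i$ has a single majority label $a_i$.

Use (S4) to make the few classical sites inside the $\Lambda_i$ quantum again. All errors from Lemma 1 together are at most $C|B|+C\eta\,h(B)$. With $d$ the distance to $\bigcup_i\Lambda_i$, we get

$$
F_\Gamma\ge\sum_i\Phi(\Lambda_i|z)+\sum_{d(R)\ge2}h_R-\tfrac12h(X)-C|B|-C\eta\,h(B).
$$

The $\ell/4$-neighborhoods of the $\Lambda_i$ are disjoint from each other and from $B\cup X$. Also, $\sum_i|\partial\Lambda_i|\le C|B|$. Lemmas 2 and 3, together with (S6), therefore give

$$
\begin{aligned}
F_\Gamma&\ge\sum_iD^{a_i}(\Lambda_i)+\tfrac14h(B)-C\kappa^2\ell|B|\\
&\ge F_0+\tfrac14\kappa\ell\,n_{\rm bad}-C\kappa^2\ell\,(|\Gamma|+n_{\rm bad}).
\end{aligned}
$$

For small $\kappa$, the terms containing $n_{\rm bad}$ have a nonnegative sum. ∎

We convert this into a probability bound by exponential tilting, as in Herbst's concentration argument. Reference [8] gives a related step for eigenstates.

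**Lemma 5.** *Under (S8), for $s$ small enough depending on $\lambda$,*

$$
\mathbb P(\text{all bricks of }\Gamma\text{ are bad})\le(2e^{-\lambda/8})^{|\Gamma|}.
$$

*Proof.* Select a set $\Gamma'\subset\Gamma$ of at least $|\Gamma|/7$ bricks, no two of which touch. Fix a smooth $v:[0,\infty)\to[0,1]$ with $v(t)\le2t$, and $v(t)=1$ for $t\ge1$. Put $V_b=v(h(b)/\kappa\ell)$ and

$$
\mathsf V=\sum_{b\in\Gamma'}\mathrm{Op}(V_b),\qquad \mathsf A=e^{\lambda\mathsf V/2},\qquad G=\mathrm{Tr}\,\omega\mathsf A^2\ge1,\qquad \sigma=\mathsf A\omega\mathsf A/G .
$$

The summands of $\mathsf V$ act on disjoint sites and conserve particle number. Each $V_b-1$ is smooth and compactly supported in its variables.

The Araki-Lieb-Thirring inequality [13] states that $\mathrm{Tr}(\mathsf A\omega\mathsf A)^r\le\mathrm{Tr}\,\mathsf A^{2r}\omega^r$ for $r\ge1$. Equality holds at $r=1$, and differentiating there gives

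$$
\mathcal F(\sigma)-F_0\le\mathrm{Re}\,\mathrm{Tr}\,\sigma(\mathsf H-\mathsf A\mathsf H\mathsf A^{-1})+\tau\big(\lambda\,\mathrm{Tr}\,\sigma\mathsf V-\log G\big). \tag{S10}
$$

The last term is at most $|\Gamma|$.

For the first term, let $\hat z=p/\sqrt\rho$. Then $[\hat z,\mathrm{Op}(V_b)]=\rho^{-1}\mathrm{Op}(\bar\partial V_b)$, and similarly for $\hat z^\dagger$. By Duhamel's formula, conjugation by $\mathsf A^{\pm1}$ changes $\hat z$ and $\hat z^\dagger$ by operators of norm $O(1/\rho)$. Their further commutators with $\hat z$ and $\hat z^\dagger$ are also $O(1/\rho)$. The constants depend on $\kappa,\ell,\lambda$, but not on $\Gamma$ or $L$.

Only on-site terms and bonds meeting $X$ are affected, and these have degree at most four. The first term of (S10) is therefore at most $O(1/\rho)\,[\,|X|+\mathbb E_\sigma h(X)\,]$. For large $\rho$, Lemma 4 yields $\mathbb E_\sigma h(X)\le C\kappa^2\ell|\Gamma|$, with $C$ depending only on $(t_1,g)$.

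Convexity of $\log G$ in $\lambda$ now gives, for small $\kappa$,

$$
\log G\le\lambda\,\mathrm{Tr}\,\sigma\mathsf V\le\frac{2\lambda}{\kappa\ell}\,\mathbb E_\sigma h(X)\le C\kappa\lambda|\Gamma|\le\frac{\lambda|\Gamma|}{56}.
$$

For bounded Lipschitz functions on a fixed set of sites,

$$
\|\mathrm{Op}(F_1)\mathrm{Op}(F_2)-\mathrm{Op}(F_1F_2)\|=O(\rho^{-1/2}).
$$

This follows from the Schur test, because coherent-state overlaps are Gaussian with width $\rho^{-1/2}$. Summing the exponential series shows that $\mathrm{Op}(e^{\lambda V_b})\le2e^{\lambda\mathrm{Op}(V_b)}$ for large $\rho$. Hence $\mathbb E\,e^{\lambda\sum_bV_b}\le2^{|\Gamma|}G$.

If all bricks of $\Gamma$ are bad, then $\sum_bV_b\ge|\Gamma|/7$. Markov's inequality and $\frac17-\frac1{56}=\frac18$ finish the proof. ∎

## Long-range order

Fix $R$ and $R'$, and assume (S8). By (S6) and (S7), the two bricks containing these sites are good and have constant labels, except with probability $C\eta\ell^2$. If a chain of good bricks joins them, then $a_R=a_{R'}$.

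A maximal bad cluster with at most $L/100\ell$ bricks can be bypassed along its good outer boundary, unless it contains or surrounds $R$ or $R'$. So if no good chain exists, then for some $k$ a connected set of $k$ bad bricks lies within distance $Ck\ell$ of $R$ or $R'$. This also covers clusters with more than $L/100\ell$ bricks.

There are at most $C^k$ such sets. Lemma 5 gives

$$
\sup_{R,R'}\mathbb P(a_R\ne a_{R'})\le C\eta\ell^2+\sum_{k\ge1}(Ce^{-\lambda/8})^k. \tag{S11}
$$

Choose $\lambda$, and then $s_0$, so that the right side is at most $\kappa^2/2$ for $s\le s_0$. We have shown, uniformly in $L$, that

$$
\delta\le\kappa^2\quad\Longrightarrow\quad\delta\le\kappa^2/2 .
$$

Now fix $L$. The Gibbs state is continuous in trace norm on the connected set $\{\rho\ge1/s_0,\ 0<\tau\le s_0\}$. This holds because each particle-number sector is finite dimensional and the energy grows quadratically with $N$. Labels are invariant under rescaling $z$, so their measurement operators do not depend on $\rho$. Thus $\delta$ is continuous on this set.

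By (S6) and (S7), $\delta\le\mathbb P(\mathcal E\ge\gamma_0)\le C\eta L^2$, which tends to zero as $s\to0$. Since $\delta$ never lies in $(\kappa^2/2,\kappa^2]$, assumption (S8) holds on the whole set.

Equation (S11) is therefore unconditional. Its right side can be made arbitrarily small by increasing $\lambda$ and then decreasing $s_0$, uniformly in $L$.

It remains to pass from labels to observables. Let $\mathrm{dist}_R$ be the distance from $z$ to the nearest stripe on the hexagon of $R$. For every $\theta>0$, Theorem 1 and the quartic growth of $h_R$ give $\mathrm{dist}_R^4\le\theta+C_\theta h_R$. By (S6), $\mathbb E\,\mathrm{dist}_R^4\to0$ as $s\to0$, uniformly in $L$.

The operator $\hat O_R\hat O'_{R'}$ equals $\mathrm{Op}(O_RO'_{R'})$ up to terms of degree at most two with coefficients $O(1/\rho)$. Each observable is invariant under a common phase, and each label has probability $\frac16$. Together with (S11), this proves Eq. (3).

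Finally, average $\sigma^a$ over translations by twice the lattice vectors. Convexity of $\mathcal F$ preserves (S9). Conditioning on $a_0=a$ increases the preceding error bounds by at most a factor of six. The hexagons near the origin contribute $O(L^{-2})$. These averaged states are the six states of Theorem 2.

All bounds are uniform as $T\to0$, so they also hold at zero temperature. ∎
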